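\documentclass[10pt]{amsart}
\usepackage{a4,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\carr}{\mathtt{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Calabi-Yau cancellation algebras, quiver polyhedra and brick models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bocklandt proved that a positively graded cancellation algebra which is Calabi-Yau of dimension $3$ is defined by a quiver on a two-dimensional orbifold. We remove the grading hypothesis from this theorem and determine in which dimensions such an algebra has an underlying manifold.

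In dimension $4$, every positively graded Calabi-Yau cancellation algebra has a finite cyclic cover that is defined by a brane brick model on a closed aspherical $3$-manifold. For toric orders no cover is needed and the manifold is the $3$-torus. In each dimension $d\ge5$ we construct a Koszul Calabi-Yau cancellation algebra whose associated group is not virtually the fundamental group of a closed aspherical manifold.
\end{abstract}
\maketitle

\section{Introduction}

The gauge theory of branes at a toric Calabi-Yau singularity is usually described by a quiver drawn on a real torus. For threefolds the torus has dimension $2$ and the picture is dual to a dimer model. For fourfolds it has dimension $3$ and the picture is dual to a brane brick model \cite{FGLSY,FLS}. In that case the relations come in pairs $E_\Lambda,J_\Lambda$. Each of them is a difference of two paths, and $\sum_\Lambda E_\Lambda J_\Lambda$ vanishes up to cyclic permutation.

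Consistent dimer models give $3$-dimensional Calabi-Yau (CY-3) algebras, by work of Mozgovoy and Reineke \cite{MR}, Davison \cite{Dav} and Broomhead \cite{Bro}. Bocklandt \cite{Boc} showed that the surface is forced by the algebra. His main theorem says that a positively graded CY-3 cancellation algebra is the Jacobi algebra of a weighted quiver polyhedron, which is an orbifold version of a dimer model. He deduced that CY-3 toric orders are given by dimer models on a torus.

Our first result is that the grading is not needed.

\begin{theorem}[=Theorem \ref{three}]
Every CY-3 cancellation algebra is the Jacobi algebra of a weighted quiver polyhedron of nonpositive Euler characteristic.
\end{theorem}

Example \ref{nine} shows that this covers algebras to which the graded theorem does not apply. Our second result extends both of Bocklandt's statements to dimension $4$.

\begin{theorem}[=Theorems \ref{cover} and \ref{toric}]
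Every positively graded CY-4 cancellation algebra has a finite cyclic Galois cover that is the algebra of a brick model on a closed aspherical $3$-manifold. Every CY-4 toric order is itself the algebra of a brick model on the $3$-torus.
\end{theorem}

So the binomial form of the $E$- and $J$-terms, called the toric condition in \cite{FGLSY}, and the periodic quiver on the $3$-torus both follow from the Calabi-Yau property.

The fundamental group of the orbifold or manifold can be read from the algebra. A Calabi-Yau cancellation algebra $A$ has a canonical central element $\ell$. Inverting the arrows and setting $\ell=1$ gives a group $\pi(A)$. By the two theorems above, in dimensions $3$ and $4$ this group has a subgroup of finite index that is the fundamental group of a closed aspherical manifold. This does not continue.

\begin{theorem}[=Theorem \ref{five}]
For every $d\ge5$ there is a Koszul CY-$d$ cancellation algebra $A$ such that no subgroup of finite index in $\pi(A)$ is the fundamental group of a closed aspherical manifold.
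\end{theorem}

We keep the cancellation hypothesis throughout. In dimension $4$ we also keep the grading, and we do not decide which brick models are Calabi-Yau. Example \ref{torsion} explains why a cover appears.

The closest earlier work in higher dimension is that of Craw and Quintero V\'elez \cite{CQV}. They attach superpotentials to toric algebras and, for a fourfold example, construct a cell complex in a $4$-torus that supports the bimodule resolution. Brick models have been constructed for many individual singularities, see \cite{FLS}, whereas we start from an arbitrary algebra. The grading of resolutions by paths is taken from \cite{Dav,Boc}, and the splitting of a Calabi-Yau algebra along a cut from \cite{MM,AIR}. The main difficulty in dimension $4$ is that one relation can occur inside another, so the dual of a binomial relation need not be binomial. Lemmas \ref{balanced} and \ref{binomial} deal with this.

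Section \ref{prelim} collects facts that hold in every dimension, and section \ref{models} defines the two kinds of models. Dimension $3$ is treated in section \ref{sec3}, dimension $4$ in sections \ref{sec4} and \ref{seccuts}, and higher dimensions in section \ref{sec5}. The last section contains two examples.

\section{Preliminaries}\label{prelim}

\subsection{Cancellation algebras}
Let $Q$ be a finite connected quiver and $\cJ\subset\C Q$ the ideal generated by the arrows. A path $p$ runs from $t(p)$ to $h(p)$, and $pq$ means $p$ followed by $q$.

Let $A=\C Q/\cI$, where $\cI\subset\cJ^2$ is generated by finitely many differences of parallel paths. The classes of paths form a basis of $A$ and are the morphisms of a category $\cC$. We call $A$ a \emph{cancellation algebra} if all morphisms of $\cC$ are monic and epic. It is \emph{positively graded} if $\cI$ is homogeneous for some $\carr:Q_1\to\R_{>0}$. We put $S=A/\cJ$.

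The condition $\cI\subset\cJ^2$ is the convention of \cite{Boc} for path algebras with relations. It excludes group algebras, such as those of hyperbolic $3$-manifolds. It implies that trivial paths and arrows are not equal to any other path in $\cC$. The remaining morphisms will be called \emph{composite}.

For $g\in\cC$ let $H_g$ be the following directed graph. Its \emph{points} are the pairs $(x,y)$ with $xy=g$. For each arrow $a$ and each factorization $g=xay$ there is an edge $(x,a,y)$ from $(x,ay)$ to $(xa,y)$. This graph has no directed cycles. The paths that represent $g$ are the directed paths from its initial to its final point, and they cover the graph.

\subsection{Calabi-Yau algebras}
An algebra $A$ is \emph{CY-$d$} if it has a finite resolution by finitely generated projective bimodules, and the bimodule $\Ext^i_{A^e}(A,A\otimes A)$ is isomorphic to $A$ for $i=d$ and zero otherwise. In this subsection $A$ is a CY-$d$ cancellation algebra with $d\ge3$. No grading is assumed.

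\begin{lemma}\label{ell}
The space $\Tor^A_d(S,S)$ has one basis element for each vertex $v$, and its degree in $\cC$ is a nontrivial closed path $\ell_v$ at $v$. The element $\ell=\sum\ell_v$ is central and is divisible by every arrow.
\end{lemma}
\begin{proof}
The bar complex shows that $\Tor^A(S,S)$ and the dual algebra $\Ext_A(S,S)$ are graded by the morphisms of $\cC$. The second has a nondegenerate graded symmetric trace form of degree $d$ \cite[Property 3.2]{Boc}. This gives the first statement. It also gives, for the class in $\Ext^1$ of an arrow $a$, a homogeneous class in $\Ext^{d-1}$ whose products with it in both orders are nonzero. If $m$ is the degree of that class, then $am=\ell_{t(a)}$ and $ma=\ell_{h(a)}$. Hence $\ell a=ama=a\ell$.
\end{proof}

Inverting $\ell$ therefore embeds $\cC$ in a groupoid $G$. Let $G_v$ be a vertex group, and put
\[
\pi(A)=G_v/\gen{\ell_v},\qquad g^*=g^{-1}\ell\quad(g\in G).
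\]
We have $g^{**}=g$, and
\begin{equation}\label{star}
g=xfy\iff f^*=yg^*x .
\end{equation}

For $g\in G$ let $P_g=Ae_{t(g)}\otimes e_{h(g)}A$ be the $G$-graded projective bimodule in which $x\otimes y$ has degree $xgy$. We grade bimodule duals by the rule $P_g^\vee=P_{g^*}$. The algebra $A$ has a resolution $P_\bullet$ of length $d$ by finitely generated graded projective bimodules, starting with
\[
P_1=\bigoplus_{a\in Q_1}P_a\longrightarrow P_0=\bigoplus_{v\in Q_0}P_{e_v}.
\]
In degree $g\in\cC$ this map is the boundary map of the graph $H_g$.

\begin{lemma}\label{selfdual}
The complex $P_{d-\bullet}^\vee$ is also a $G$-graded resolution of $A$.
\end{lemma}
\begin{proof}
Nakayama's lemma holds for finitely generated $G$-graded right modules $N$. Indeed, suppose $N=N\cJ$ and write one of finitely many homogeneous generators as $n_1=\sum n_ix_i$, with $x_i\in\cJ$ and all terms of the same degree. Cancellation gives $x_1=0$, so this generator is redundant.

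The only homology $D$ of the dual complex is $G$-graded, and it is freely generated by a central element $\xi$. By Lemma \ref{ell}, $D/D\cJ$ lives in the degrees $e_v$. So the part $\xi_0$ of $\xi$ in these degrees is central and congruent to $\xi$ modulo $D\cJ$. The graded bimodule map $A\to D$, $x\mapsto\xi_0x$, is onto by Nakayama's lemma. It splits as a map of right modules, so the same lemma shows that its kernel is zero.
\end{proof}

Let $\one$ be the left or right module that has $\C$ at each vertex and on which all arrows act as the identity.

\begin{lemma}\label{ends}
The group $\pi(A)$ has one end, and $H_d(G_v,\C)\neq0$.
\end{lemma}
\begin{proof}
Van den Bergh duality \cite{VdB} gives $\Ext^i_A(\one,N)\cong\Tor^A_{d-i}(N,\one)$ for every right module $N$. The algebra $\C G=A[\ell^{-1}]$ is flat over $A$, so for $\C G$-modules the two sides are the cohomology and the homology of $G_v$. Taking $N=\one$ gives the second statement. Taking $N=e_v\C G$ gives $H^i(G_v,\C G_v)=0$ for $i\ne d$. For $\pi=\pi(A)$ it follows that $H^i(\pi,\C\pi)=H^{i+1}(G_v,\C G_v)$ vanishes for $i=0,1$.
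\end{proof}

\subsection{Sweeping a disc}
A \emph{bigon} is a closed disc whose boundary consists of two directed paths from one vertex to another. We need the following standard fact about plane directed graphs.

\begin{lemma}\label{sweep}
Suppose that a bigon with boundary paths $p,q$ is subdivided into finitely many bigons, that there are no directed cycles, and that each interior vertex has an incoming and an outgoing edge. Then $p$ can be moved to $q$ through directed paths by crossing each small bigon exactly once.
\end{lemma}
\begin{proof}
If there is an interior edge, extend it in both directions to a directed path that meets the boundary only in its two ends. This path cuts the disc into two bigons that satisfy the hypotheses. By induction we can cross one and then the other.
\end{proof}

\section{Quiver polyhedra and brick models}\label{models}

\begin{definition}[\cite{Boc}]
A \emph{weighted quiver polyhedron} consists of a strongly connected quiver $Q$, disjoint sets of cycles $Q_2^+,Q_2^-$, and positive integers $n_c$ with $n_c|c|>2$ for these cycles. Each arrow must occur exactly once in $Q_2^+$ and exactly once in $Q_2^-$, and the corners of the cycles at each vertex must form a single circle. Its \emph{Jacobi algebra} is the quotient of $\C Q$ by the cyclic derivatives of
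\[
\sum_{c\in Q_2^+}c^{n_c}/n_c-\sum_{c\in Q_2^-}c^{n_c}/n_c .
\]
Filling each cycle $c$ by a disc with a cone point of order $n_c$ gives a closed oriented orbifold.
\end{definition}

The next definition describes the periodic quivers of \cite[\S2.1]{FLS}, with the $3$-torus replaced by an arbitrary manifold. The bricks are the cells of the dual decomposition.

\begin{definition}
A \emph{brick model} is a cell decomposition of a closed oriented $3$-manifold with the following properties.
\begin{itemize}
\item[B1] The $1$-skeleton consists of a quiver $Q$ and some extra edges $\Lambda$, the \emph{Fermi edges}.
\item[B2] Each $\Lambda$ has two paths $E^\pm_\Lambda$ in $Q$ from its first end to its second, and two paths $J^\pm_\Lambda$ back, all of length at least $2$. The $2$-cells are the \emph{plaquettes}, bounded by a Fermi edge and one of its four paths. Their cyclic order around $\Lambda$ is $E^+,J^+,E^-,J^-$.
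\item[B3] The boundary sphere of each $3$-cell consists of two hemispheres. Each is a pair of adjacent plaquettes joined along their Fermi edge. The equator is a cycle $E_\Lambda^\epsilon J_\Lambda^\eta=E_{\Lambda'}^{\epsilon'}J_{\Lambda'}^{\eta'}$ of $Q$, and $\epsilon\eta=-\epsilon'\eta'$.
\end{itemize}
The \emph{algebra} of the model is $\C Q/\gen{E^+_\Lambda-E^-_\Lambda,\ J^+_\Lambda-J^-_\Lambda}$.
\end{definition}

By B3 the $3$-cells cancel the terms in pairs in the trace identity
\[
\sum_\Lambda(E^+_\Lambda-E^-_\Lambda)(J^+_\Lambda-J^-_\Lambda)=0\quad\text{in }\C Q/[\C Q,\C Q].
\]

\section{The CY-3 property without a grading}\label{sec3}

\begin{theorem}\label{three}
A CY-3 cancellation algebra $A$ is the Jacobi algebra of a weighted quiver polyhedron. The orbifold of this polyhedron is the quotient of a plane by $\pi(A)$, so its Euler characteristic is nonpositive.
\end{theorem}

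Without a grading we do not know in advance that $A$ has a minimal bimodule resolution, or that a basis of $\Tor_2(S,S)$ generates $\cI$. The next lemma replaces the first fact. The second will come from plane topology.

\begin{lemma}\label{twopaths}
For each arrow $a$ the morphism $a^*$ is represented by exactly two paths $p_a,q_a$, and these have no interior point of $H_{a^*}$ in common. For each $g\in\cC$ the cycle space of $H_g$ is spanned by the cycles $x(p_a-q_a)y$ with $xa^*y=g$.
\end{lemma}
\begin{proof}
Let $\Omega=\ker(P_1\to P_0)$, so $\Omega_g$ is the cycle space of $H_g$. Put $P'_i=P_{3-i}^\vee$. By Lemma \ref{selfdual} there are graded chain maps $\psi:P\to P'$ and $\phi:P'\to P$, and a graded homotopy $s$ with $1-\phi\psi=\partial s+s\partial$.

The map $\partial s:P_1\to\Omega$ is zero, because $\Omega_a=0$ for each arrow $a$. So $\phi\psi$ is the identity on $\Omega$, and therefore $\Omega=\phi(\partial P'_2)$. Thus $\Omega$ is generated in the degrees $a^*$. Moreover $\Omega/(\cJ\Omega+\Omega\cJ)=\Tor_2(S,S)$ is dual to $\Tor_1(S,S)$, so it has dimension $1$ in each of these degrees.

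If $a^*=xb^*y$ for arrows $a,b$, then $b=yax$ by \eqref{star}, so $x$ and $y$ are trivial. It follows that $\dim\Omega_{a^*}=1$, and that $\Omega_g=0$ for each proper factor $g$ of $a^*$. A proper factor is therefore represented by only one path. So different paths for $a^*$ share no interior point, and there are exactly two of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
\emph{The surface.} Put $\pi=\pi(A)$. Let $\tilde Q$ be the quiver whose vertices are the morphisms of $G$ starting at $v$, taken modulo powers of $\ell$, with arrows $[g]\to[ga]$. It is a connected Galois cover of $Q$ with group $\pi$. The paths that represent some $\ell_w$ are closed under cyclic rotation, and they lift to simple cycles of $\tilde Q$. Attach a face to each of these cycles and call the result $\Sigma$. An arrow above $a$ lies in exactly two faces, with boundaries $ap_a$ and $aq_a$.

So the link of a vertex above $w$ is a union of circles. Let $O$ be the set of outgoing arrows on one of them. On $1$-chains of $H_{\ell_w}$, consider the sum of the coefficients of the edges that leave the initial point and have their label in $O$. This sum vanishes on each cycle $x(p_b-q_b)y$. This is clear when $x$ is nontrivial. Otherwise $y=b$, and the first arrows of $p_b$ and $q_b$ are both adjacent to $b$ in the link. By Lemma \ref{twopaths} the sum vanishes on the difference of any two paths for $\ell_w$. Hence $O$ contains all outgoing arrows, the link is connected, and $\Sigma$ is a surface.

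Replacing each backward step $a^{-1}$ by $p_a$, we can move any loop in $\Sigma$ to a directed closed path. That path represents a power $\ell^n$. By Lemma \ref{twopaths} it differs from $n$ times the boundary of a face by a combination of cycles $p_a-q_a$, each of which bounds two faces. So $H_1(\Sigma,\C)=0$. Since $\pi$ is infinite, $\Sigma$ is a plane.

The group $\pi$ acts properly on this plane, so $H_3(\pi,\C)=0$. Lemma \ref{ends} and the Gysin sequence now give $H_2(\Sigma/\pi,\C)=H_2(\pi,\C)\ne0$. Hence $\pi$ preserves the orientation.

Call a face positive or negative according to the direction of its boundary. Each arrow lies in one face of each sign. The boundary of a face projects to a power $c^{n_c}$ of a primitive cycle of $Q$, and the stabilizer of the face is cyclic of order $n_c$. We have $n_c|c|>2$ because $p_a-q_a\in\cJ^2$. These cycles and weights form a weighted quiver polyhedron with orbifold $\Sigma/\pi$. Its Jacobi algebra is $A'=\C Q/\gen{p_a-q_a}$, which maps onto $A$.

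\emph{The relations.} As in \cite{Dav}, call a morphism of $\cC$, or a path representing it, \emph{minimal} if it is not divisible by $\ell$. We first show that two paths $p,q$ for the same minimal morphism $g$ are equal in $A'$. Splitting them at their common points, we may assume that they are distinct and meet only at the ends of $H_g$. By minimality $H_g$ embeds in $\tilde Q$, so $p$ and $q$ bound a disc $D\subset\Sigma$.

Each cycle $x(p_a-q_a)y$ of $H_g$ bounds a \emph{tile}, made of two faces joined along a lift of $a$. This lift is not in $H_g$, because $H_g$ has no directed cycles. So different tiles have disjoint interiors. The cycle $p-q$ is a combination of boundaries of tiles, and the plane has no nonzero $2$-cycles. Therefore $D$ is a union of tiles. Each interior vertex of $D$ is an interior point of $H_g$, so it has an incoming and an outgoing edge in the tiling. Lemma \ref{sweep} gives $p=q$ in $A'$.

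In $A'$ all face boundaries at a vertex are equal, and they define a central element that we again call $\ell$. We claim that every path equals $\ell^np$ in $A'$ for some $n\ge0$ and some minimal path $p$. By induction on the length it suffices to treat a nonminimal path $pa$ with $p$ minimal. Write $pa=s\ell$ in $\cC$. Then $p=sp_a$ in $\cC$, and by the minimal case also in $A'$. So $pa=s\ell$ in $A'$, and $s$ is minimal.

By cancellation, $n$ and the class of $p$ in $\cC$ depend only on the class of $\ell^np$ in $\cC$. Hence $A'=A$.
\end{proof}

\section{The CY-4 property and brick models}\label{sec4}

In this section $A$ is a positively graded CY-4 cancellation algebra.

\begin{definition}
A \emph{cut} is a set of arrows such that counting them defines a grading of $A$ in which $\ell$ has degree $1$.
\end{definition}

\begin{theorem}\label{four}
If $A$ has a cut, then it is the algebra of a brick model with quiver $Q$ on a closed aspherical $3$-manifold with fundamental group $\pi(A)$.
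\end{theorem}

Fix a cut. The letter $c$ will denote cut arrows and the letters $a,b$ uncut arrows. Let $B$ and $M$ be the parts of $A$ of cut degree $0$ and $1$.

\subsection{Two dual resolutions}
The following lemma is a $G$-graded form of a known property of Calabi-Yau algebras of Gorenstein parameter $1$, see \cite{MM,AIR}.

\begin{lemma}\label{KF}
The minimal $G$-graded resolutions $K_\bullet$ of $B$ and $F_\bullet$ of $M$ as $B$-bimodules satisfy $F_\bullet\cong K_{3-\bullet}^\vee$. The ideal $\cI$ is generated in cut degrees $0$ and $1$.
\end{lemma}
\begin{proof}
Because of the positive grading we can take $P$ minimal. Then $P_\bullet\cong P_{4-\bullet}^\vee$ by Lemma \ref{selfdual}. So the degree $g$ of any generator satisfies $g,g^*\in\cC$, and it has cut degree $0$ or $1$. This proves the last statement.

The complex $B\otimes_AP\otimes_AB$ splits by cut degree as $K\oplus F'$, and duality exchanges the summands. Here $K$ is the part of $P$ of cut degree $0$, so it resolves $B$. The part of $P$ of cut degree $1$ resolves $M$. It has the subcomplex $(M\otimes_BK)\oplus(K\otimes_BM)$, with quotient $F'$. So the only homology of $F'$ is $H_1(F')=\ker(M\oplus M\to M)\cong M$. Put $F_i=F'_{i+1}$.
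\end{proof}

The bimodule $F_0$ has a basis of triples $(y,c,x)$, where $x,y$ are morphisms of cut degree $0$. The kernel of $F_0\to M$ is spanned by differences of triples with the same product. A \emph{set of relations} $\cR$ is a minimal generating set of this kernel that consists of such differences. There are finitely many sets of relations, and each gives a basis of $F_1$. For $r\in\cR$ let $m_r$ be its degree and put $z_r=m_r^*$. The generators of the two resolutions have the following degrees:
\[
\begin{array}{c|cccc}
i&0&1&2&3\\\hline
K_i&e_v&a&z_r&c^*\\
F_i&c&m_r&a^*&\ell_v
\end{array}
\]
Both $m_r$ and $z_r$ are composite, being degrees of relations of $A$.

For $g\in\cC$ of cut degree $1$, the map $(F_1)_g\to(F_0)_g$ is the boundary map of a connected graph $\Gamma_g$. Its vertices are the triples $(y,c,x)$ with $ycx=g$, and its edges are the triples $(y,r,x)$ with $ym_rx=g$. Exactness of $F$ together with \eqref{star} gives three facts.
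\begin{itemize}
\item[G1] If $g^*$ is a composite morphism of $\cC$, then $\Gamma_g$ is a tree.
\item[G2] The graph $\Gamma_{a^*}$ contains exactly one cycle, the \emph{polygon} $\Pi_a$. The generator of $F_2$ of degree $a^*$ maps to $\lambda_a\Pi_a$ with $\lambda_a\ne0$.
\item[G3] The graph $\Gamma_{\ell_v}$ contains the polygons $a\Pi_a$ for $t(a)=v$ and $\Pi_bb$ for $h(b)=v$. Attaching a disc to each of them gives a complex with $H_1=0$ and $H_2=\C$.
\end{itemize}

Let $f_r\in K_1$ be the boundary of the generator of $K_2$ dual to $r$. It is a $1$-cycle in $H_{z_r}$, and duality says that
\begin{equation}\label{dual}
\text{coefficient of }(x,a,y)\text{ in }f_r\;=\;\text{coefficient of }(y,r,x)\text{ in }\lambda_a\Pi_a .
\end{equation}
Our aim is to choose $\cR$ so that each $f_r$ is a multiple of a difference of two paths.

\subsection{Choosing the relations}
Fix a vertex $v$ and put $\Gamma=\Gamma_{\ell_v}$. In this subsection a \emph{polygon of $\Gamma$} always means one of the $\Pi_bb$ with $h(b)=v$, and we denote it by $\Pi_b$. Write $z\preceq x$ if $z$ is a right divisor of $x$, and $z\prec x$ if in addition $z\neq x$. Let $\In(x)$ be the set of arrows $b\preceq x$.

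For $z\preceq\ell_v$ of cut degree $0$, let $\Gamma^z\cong\Gamma_{z^*}$ be the subgraph of $\Gamma$ formed by the triples whose last entry $x$ satisfies $z\preceq x$. It is a tree if $z$ is composite. If $z=b$ is an arrow, its only cycle is $\Pi_b$. For composite $z$ and $b\in\In(z)$ we have $\Gamma^z\subset\Gamma^b$, so
\begin{equation}\label{arc}
\Pi_b\cap\Gamma^z\text{ is empty, a vertex or a path.}
\end{equation}

An edge with trivial first entry has the form $(e_v,r,z_r)$. We call it a \emph{front edge} and denote it by $r$. Each relation is a front edge at exactly one vertex. Let $\rho_r(b)$ be the coefficient of $r$ in $\lambda_b\Pi_b$. By \eqref{dual}, the vector $\rho_r$ lists the coefficients in $f_r$ of the edges that enter the final point.

\begin{lemma}\label{basis}
Let $x$ be a nontrivial right divisor of the last entry of an edge of $\Gamma$. The vectors $\rho_r$ with $z_r\preceq x$ form a basis of the space of vectors in $\C^{\In(x)}$ with sum zero.
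\end{lemma}
\begin{proof}
This is the exactness of $K\otimes_BS$ in degree $x$. The term $K_3$ does not contribute, by \eqref{star}, because $x^*$ is composite.
\end{proof}

Let $z$ be the last entry of a front edge. The front edges $r$ with $z_r=z$ form the \emph{block} of $z$. Deleting the block divides the tree $\Gamma^z$ into \emph{pieces}. The vertex sets of the pieces do not depend on $\cR$. To choose $\cR$ is to choose, independently for each block, edges that form a spanning tree on its set of pieces.

We divide $\In(z)$ into \emph{classes}, using the finest partition in which each $\In(x)$ with $x\prec z$ lies within one class. For a class $\beta$ put $\rho_r(\beta)=\sum_{b\in\beta}\rho_r(b)$. Lemma \ref{basis} has two consequences.
\begin{itemize}
\item[(i)] Each $\rho_r$ with $z_r\prec z$ is supported in one class. Those supported in $\beta$ form a basis of the vectors in $\C^\beta$ with sum zero.
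\item[(ii)] The vectors $(\rho_r(\beta))_\beta$, for $r$ in the block of $z$, form a basis of the vectors with sum zero on the set of classes.
\end{itemize}
We call $\cR$ \emph{balanced} if, for every $r\in\cR$, there are exactly two classes $\beta\subset\In(z_r)$ with $\rho_r(\beta)\ne0$.

\begin{lemma}\label{balanced}
Balanced sets of relations exist. Whether $\cR$ is balanced depends only on which pairs of pieces its elements join.
\end{lemma}
\begin{proof}
Fix $z$ and a class $\beta$, and consider the cycle $\zeta=\sum_{b\in\beta}\lambda_b\Pi_b$. Let $\tau_\beta$ be the boundary of the restriction of $\zeta$ to $\Gamma^z$, regarded as a linear combination of pieces. Thus
\[
\tau_\beta=\sum_{z_r=z}\rho_r(\beta)\,\partial r .
\]

We first check that $\tau_\beta$ is independent of $\cR$. The element $\zeta\in F_1$ is independent of $\cR$. When we change the basis of $F_1$, the new edges in the block of $z$ receive contributions only from old front edges $r$ with $z_r\preceq z$. By (i), those with $z_r\prec z$ have coefficient zero in $\zeta$. So only the change of basis within the block matters, and it preserves $\tau_\beta$.

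Next we show that $\tau_\beta$ is a multiple of a difference of two pieces. If $|\beta|=1$ this follows from \eqref{arc}. Otherwise pick a vertex $o$ of $\Gamma^z$. By the independence just proved, we may assume that all front edges with $z_r\prec z$ have $o$ as an end. These edges are not in $\Gamma^z$. Let $U$ consist of those for which $\rho_r$ is supported in $\beta$.

By (i) we have $|U|=|\beta|-1$, each edge of $U$ lies on at least two of the polygons $\Pi_b$ with $b\in\beta$, and each of these polygons contains an edge of $U$. A polygon contains at most two edges at $o$. Counting incidences, at most two of the polygons contain exactly one edge of $U$.

By \eqref{arc}, a polygon with two edges of $U$ meets $\Gamma^z$ only in $o$. A polygon $\Pi_b$ with one edge of $U$ meets $\Gamma^z$ in a path from $o$ to a vertex $o_b$, possibly equal to $o$. Orient such a polygon so that it enters $o$ through its edge in $U$. The total flow of $\zeta$ into $o$ through $U$ is zero, so the weights $\lambda_b$ of these polygons add up to zero. Hence $\tau_\beta$ is a multiple of some $o_b-o_{b'}$.

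Suppose that the block has $n$ edges. By (ii) there are $n+1$ classes $\beta_0,\dots,\beta_n$, and the only linear relation among the $\tau_{\beta_i}$ is that their sum is zero. So $\tau_{\beta_1},\dots,\tau_{\beta_n}$ define a spanning tree on the $n+1$ pieces. Choose the block $r_1,\dots,r_n$ according to this tree. Then $\rho_{r_i}(\beta)\neq0$ precisely for $\beta=\beta_0$ and $\beta=\beta_i$. Since the $\tau_\beta$ are independent of $\cR$, both statements follow.
\end{proof}

\begin{lemma}\label{binomial}
There is a set of relations such that $f_r=\mu_r(E_r^+-E_r^-)$ for every $r$, where $\mu_r\ne0$ and $E_r^\pm$ are paths for $z_r$ with no common interior point in $H_{z_r}$.
\end{lemma}
\begin{proof}
Define the \emph{depth} of an edge $(y,r,x)$ to be $\carr(y)$. Let $n(\delta)$ be the total number of edges of depth $\delta$ in the polygons $\Pi_a\subset\Gamma_{a^*}$, summed over all uncut arrows $a$. Choose a balanced $\cR$ for which the function $n$ is lexicographically minimal, small depths being compared first.

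Let $e$ be an edge of $\Gamma$ with nontrivial last entry $x$. Let $U(e)$ be the set of front edges $r$ with $z_r\prec x$ if $e$ is a front edge, and with $z_r\preceq x$ if it is not.

\emph{Claim.} Suppose that each edge in $U(e)$ lies on exactly two polygons of $\Gamma$. Let $b_0,\dots,b_k$ be distinct arrows, with $k\geq1$, such that $\Pi_{b_{l-1}}$ and $\Pi_{b_l}$ share an edge $r_l\in U(e)$ for $l=1,\dots,k$. Then $e$ does not lie on both $\Pi_{b_0}$ and $\Pi_{b_k}$.

Assume that it does. The tree $T_l=\Gamma^{z_{r_l}}$ contains the distinct edges $r_l$ and $e$, and it lies in both $\Gamma^{b_{l-1}}$ and $\Gamma^{b_l}$. Let $\gamma_l$ be the path in $T_l$ with first edge $r_l$ and last edge $e$, and let $s_l$ be its second edge. In a graph with only one cycle, an embedded path that leaves the cycle cannot return to it. Hence $s_1\in\Pi_{b_0}$ and $s_k\in\Pi_{b_k}$. Choose $i\le j$ with
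\[
s_i\in\Pi_{b_{i-1}},\qquad s_j\in\Pi_{b_j},
\]
and with $j-i$ minimal.

For $i\le l<j$, neither $s_l$ nor $s_{l+1}$ lies on $\Pi_{b_l}$. So after their first edges, both $\gamma_l$ and $\gamma_{l+1}$ follow the unique route in $\Gamma^{b_l}$ from $\Pi_{b_l}$ to $e$. It follows that $s_i,\dots,s_j$ are all the same edge $s$, and that $r_i,\dots,r_j$ all meet $s$ in the same vertex $o$. In each of $r_i,\dots,r_j$, replace the end $o$ by the other end of $s$. We call this a \emph{slide}.

The edge $s$ is not in the block of any $r_l$ with $i\le l\le j$. Otherwise $s\in U(e)$, so $\rho_s$ would be supported on $\{b_{i-1},b_j\}$. It would then be a combination of $\rho_{r_i},\dots,\rho_{r_j}$, contrary to Lemma \ref{basis}. So each $r_l$ joins the same two pieces after the slide as before it, and we obtain another balanced set of relations.

To find the new polygons we substitute $r_l=r_l^{\rm new}\pm s$ in the old ones. Let $\delta$ be the depth of $s$. An occurrence of $r_l$ at positive depth produces corrections only at depths greater than $\delta$. The occurrences at depth zero are those in $\Pi_{b_{i-1}},\dots,\Pi_{b_j}$. In $\Pi_{b_l}$ with $i\le l<j$, the edges $r_l$ and $r_{l+1}$ are consecutive at $o$, so their corrections cancel. In $\Pi_{b_{i-1}}$ and in $\Pi_{b_j}$ the correction removes $s$. Thus $n(\delta)$ drops by $2$, and $n$ is unchanged at smaller depths. This contradicts minimality and proves the claim.

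We now show by induction on $\carr(z_r)$ that each front edge $r$ lies on exactly two polygons of $\Gamma$. By induction this holds for the edges in $U(r)$. By (i), any two arrows in the same class of $\In(z_r)$ are then joined by a chain as in the claim. So $r$ lies on at most one polygon from each class. As $\cR$ is balanced, it lies on exactly two polygons, and they belong to different classes.

If $e$ is not a front edge, Lemma \ref{basis} shows that any two arrows of $\In(x)$ are joined by a chain as in the claim. So $e$ lies on at most one polygon of $\Gamma$.

These conclusions hold at every vertex $v$. By \eqref{dual} they say that, in the support of $f_r$, two edges enter the final point and at most one edge enters any other point. If the support has $V$ points and $\sigma\ge1$ sources, it therefore has $V-\sigma+1$ edges. Since $f_r$ is a cycle, every point has valency at least $2$. So $\sigma=1$, and the support is a circle made of two directed paths from the source to the final point. The source is the initial point of $H_{z_r}$, since otherwise the last arrows of the two paths would be in the same class.
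\end{proof}

\subsection{Building the manifold}

\begin{proof}[Proof of Theorem \ref{four}]
Take $\cR$ as in Lemma \ref{binomial}. Orient the polygons and label the paths $E_r^\pm$ so that all $\lambda_a$ and $\mu_r$ have argument in $[0,\pi)$. By \eqref{dual}, the edges of $\Pi_a$ correspond bijectively to the occurrences of $a$ in the paths $E_r^\pm$. An edge is traversed positively if and only if the occurrence is in $E_r^+$.

\emph{Step 1: a surface.} Let $Y$ be the $2$-complex obtained from the vertices and the uncut arrows by attaching a bigon $D_r$ along $E^+_r$ and $E_r^-$ for each $r$. Take two copies of $D_r$, one for each end of $r$, and call them \emph{sides}. Orient the side of the terminal end so that its boundary is $E^+_r-E^-_r$, and give the other side the opposite orientation.

At each vertex of a polygon $\Pi_a$ two ends of edges meet. They determine two copies of $a$ on the boundaries of sides, and these copies have opposite signs. Glue them together. Each boundary edge is used exactly once, so we obtain a closed oriented surface $\Theta$ with a map to $Y$. Let $X_0$ be the mapping cylinder of this map.

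\emph{Step 2: $X_0$ is an oriented $3$-manifold with boundary $\Theta$.} It is a manifold along each open bigon, because the bigon has two sides. It is a manifold along each open arrow $a$, because $\Pi_a$ is a single cycle. It is oriented because $\Theta$ is oriented and the two sides of a bigon have opposite orientations.

An edge $(y,r,x)$ of $\Gamma_{\ell_v}$ lies on exactly two of the polygons in G3 if the point $(x,y)$ is on the circle $E_r^+\cup E_r^-$, and on none otherwise. The link $L_v$ of $v$ in $X_0$ is the closed oriented surface obtained by filling these polygons and gluing them along their common edges. The complex in G3 is obtained from $L_v$ by identifying vertices and adding vertices and edges. These operations preserve $H_2$ and are injective on $H_1$. So $L_v$ is a sphere.

\emph{Step 3: $\Theta$ consists of one sphere for each cut arrow.} A side belongs to an end $(y,c,x)$ of a relation $r$, and $xz_ry=c^*$ by \eqref{star}. So its boundary embeds in $H_{c^*}$. The gluings of Step 1 respect $c$ and these embeddings, because a vertex $(y',c,x')$ of $\Pi_a$ places both copies of $a$ on the edge $(x',a,y')$ of $H_{c^*}$. Hence $\Theta$ is a disjoint union of surfaces $\Theta_c$, and the $1$-skeleton of $\Theta_c$ maps to $H_{c^*}$. In particular it has no directed cycles.

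Consider a source of $\Theta_c$, lying over the point $(x,x')$ of $H_{c^*}$. All sides around it begin there. They belong to different relations, because an end $(y,c,x)$ of $r$ is determined by $r$, $c$ and $x$. The first arrows of their oriented boundaries cancel, so they give a nonzero cycle in $(S\otimes_BK_2)_{x'}$. By exactness $(S\otimes_BK_3)_{x'}\neq0$. By \eqref{star} this forces $x$ to be trivial, and then the space of such cycles has dimension $1$. Two different sources would give cycles with disjoint supports. So $\Theta_c$ has at most one source, and by symmetry at most one sink. In particular $\Theta_c$ is connected or empty.

We have $\Tor^A(S,\one)=0$, because $\ell$ acts as zero on $S$ and as the identity on $\one$. The alternating sum of the ranks of $P$ is therefore zero:
\[
2|Q_0|-2|Q_1|+2|\cR|=0 .
\]
So $\chi(Y)$ equals the number of cut arrows. Since $\chi(\Theta)=2\chi(X_0)=2\chi(Y)$ and $\chi(\Theta_c)\le2$, each $\Theta_c$ is a sphere. Capping these spheres gives a closed oriented $3$-manifold $X$. It is obtained from $Y$ by attaching one ball along each $\Theta_c$.

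\emph{Step 4: the plaquettes.} Draw a Fermi edge $\Lambda_r$ through $D_r$ from its initial to its final vertex. It divides $D_r$ into the plaquettes for $E_r^+$ and $E_r^-$. Draw each cut arrow $c$ as an unknotted axis of its ball, from the sink of $\Theta_c$ to the source.

Cut $\Theta_c$ open along a directed path $w_0$ from the source to the sink, and apply Lemma \ref{sweep}. We obtain paths $w_0,w_1,\dots,w_k=w_0$ that sweep over each side once. Reversing the sequence if necessary, $w_i-w_{i-1}$ is the oriented boundary of the $i$th side. Let this side belong to the end $(y,c,x)$ of $r$. Put $\eta=+$ if this is the terminal end and $\eta=-$ otherwise. Then
\[
w_{i-1}=\hat xE_r^{-\eta}\hat y,\qquad w_i=\hat xE_r^{\eta}\hat y,
\]
where $\hat x,\hat y$ are paths representing $x,y$. Define $J_r^\eta=\hat yc\hat x$.

The paths $\hat x\Lambda_r\hat y$ follow each other cyclically around $\Theta_c$ without crossing. So we can join them to the axis $c$ by discs with disjoint interiors, like the pages of a book. These discs are the plaquettes for the $J_r^\eta$, and they divide the ball into $k$ cells. The cell between pages $i$ and $i+1$ has equator $cw_i$. Seen from page $i$ this cycle is $E_r^\eta J_r^\eta$, and seen from page $i+1$ it has the form $E_{r'}^{-\eta'}J_{r'}^{\eta'}$. So B1, B2 and B3 hold.

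\emph{Step 5: the algebra and the group.} The elements $E_r^+-E_r^-$ represent a basis of $\Tor_2^B(S,S)$. As $B$ is positively graded, they generate its relations. The elements $J_r^+-J_r^-$ represent $\cR$, so they present the bimodule $M$. By Lemma \ref{KF} the two sets together generate $\cI$.

After eliminating the Fermi edges, the fundamental groupoid of $X$ is generated by $Q$ with the relations $E^+_r=E^-_r$, $J_r^+=J_r^-$ and $E_r^+J_r^+=1$. It is therefore $G$ modulo $\ell$, and $\pi_1(X)=\pi(A)$. This group has one end by Lemma \ref{ends}. So the universal cover $\tilde X$ is noncompact and $H_2(\tilde X,\Z)=H^1_c(\tilde X,\Z)=0$. Hence $\tilde X$ is contractible.
\end{proof}

\section{Galois covers and toric orders}\label{seccuts}

To apply Theorem \ref{four} we have to find cuts. A \emph{Galois cover} of $A$ is the algebra obtained by lifting the relations to a connected Galois cover of $Q$ in which equal paths lift to parallel paths.

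\begin{theorem}\label{cover}
A positively graded CY-4 cancellation algebra $A$ has a finite cyclic Galois cover that is the algebra of a brick model on a closed aspherical $3$-manifold. The fundamental group of this manifold has finite index in $\pi(A)$.
\end{theorem}
\begin{proof}
Homogeneity of the relations is a rational linear condition, so we may assume that $\carr$ takes integer values. Put $n=\carr(\ell)$. Form the quiver with vertices $Q_0\times\Z/n$ and, for each $a\in Q_1$, arrows $(t(a),i)\to(h(a),i+\carr(a))$. Lifting the relations gives a product of positively graded cancellation algebras. Each factor is a cyclic Galois cover of $A$.

Pulling back $G$-graded bimodules is exact, and it sends $P_g$ to the sum of the projectives attached to the lifts of $g$. Since $\ell$ lifts to closed paths, it commutes with our graded duality. By Lemma \ref{selfdual} each factor is CY-4, and its central element is the lift of $\ell$.

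Represent $\Z/n$ by $0,\dots,n-1$ and consider the arrows with $i+\carr(a)\ge n$. The lift of a path $p$ starting at level $i$ contains $\lfloor(i+\carr(p))/n\rfloor$ of them. So they form a cut, and Theorem \ref{four} applies. The vertex group of the cover consists of the $g\in G_v$ with $\carr(g)\in n\Z$, which gives the last statement.
\end{proof}

Let $R\subset T=\C[\Z^k]$ be the coordinate ring of an affine toric variety with a fixed point, where $T$ is the coordinate ring of the dense torus. A \emph{toric order} \cite{Boc} is a positively graded $R$-subalgebra $A\subset\Mat_n(T)$ that is $\Z^k$-homogeneous, is a finite $R$-module, contains the diagonal idempotents and satisfies $AT=\Mat_n(T)$. As in \cite{Boc}, we take it to be presented as a path algebra with relations, whose morphisms are the monomials in its matrix entries. It is then a cancellation algebra with $G_v=\Z^k$.

\begin{theorem}\label{toric}
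A CY-4 toric order is the algebra of a brick model on the $3$-torus.
\end{theorem}
\begin{proof}
We write $G_v=\Z^k$ additively. Since $A$ is finite over $R$, the exponents of all closed paths lie in the cone of $R$. Let $\nu:\Z^k\to\Z$ be the primitive linear form that is nonnegative on this cone and defines one of its facets. Each closed path divides a power of $\ell$, so $\nu(\ell)\ge1$.

Let $\mathfrak m\subset R$ be the graded maximal ideal. The powers of $\mathfrak mA$ and of $\cJ$ are cofinal, so $H^i_{\mathfrak m}(A)=\varinjlim_j\Ext^i_A(A/\cJ^j,A)$. By Lemma \ref{selfdual} this vanishes for $i\ne4$. For $i=4$ it is the graded linear dual of $A$, with the dual of a monomial $g$ placed in degree $-g-\ell$.

On the other hand, $H^k_{\mathfrak m}(e_vAe_v)$ is the quotient of $T$ by the sum of the localizations of $e_vAe_v$ along the facets \cite[\S6.2]{BH}. It is therefore nonzero in degree $-u$ for every lattice point $u$ in the interior of the cone. Comparing the two descriptions, $u-\ell$ lies in the cone for every such $u$. We can choose $u$ with $\nu(u)=1$, so $\nu(\ell)=1$.

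The form $\nu$ gives an integer weight to each arrow, and no closed path has negative weight. After adding a coboundary we may assume that all weights are nonnegative. Each arrow divides $\ell$, so the weights are $0$ or $1$ and define a cut.

Theorem \ref{four} gives a brick model on an aspherical manifold with fundamental group $\Z^k/\Z\ell$. This group is free abelian, so the manifold is homotopy equivalent to the $3$-torus. It is homeomorphic to it by the Poincar\'e conjecture and Waldhausen's theorem \cite{Wal}.
\end{proof}

\section{Higher dimensions}\label{sec5}

\begin{theorem}\label{five}
For every $d\ge5$ there is a Koszul CY-$d$ cancellation algebra $A$ such that no subgroup of finite index in $\pi(A)$ is the fundamental group of a closed aspherical manifold.
\end{theorem}

The groups come from Davis \cite{Davis}, and our task is to realize them by algebras. The partial order used below is similar in spirit to the Garside structures on products with $\Z$ in \cite{HH}.

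\begin{proof}
\emph{The group.} Let $L$ be a flag triangulation of the $(d-5)$-fold suspension of $\R\mathrm P^3$. The complex $L$ and the links of its simplices have the rational homology of spheres of their own dimensions. Let $W$ be the right-angled Coxeter group with nerve $L$. Its Davis complex $\Sigma$ is a CAT(0) cube complex with all vertex links equal to $L$. So $\Sigma$ is an orientable rational homology manifold of dimension $d-1$. Let $\pi\subset W$ be a torsion-free subgroup of finite index that preserves the orientation.

By \cite{Davis}, a Coxeter group without a nontrivial finite factor is a virtual Poincar\'e duality group over $\Z$ only if its nerve has the integral homology of a sphere. Here $L$ is not a cone and its homology has $2$-torsion. So no subgroup of finite index in $\pi$ is the fundamental group of a closed aspherical manifold.

\emph{The algebra.} For a subcomplex $Z\subset\Sigma$ let $N(Z)$ be the union of the closed cubes that meet $Z$. We use two standard facts \cite{HW}. If $Z$ is convex, then so is $N(Z)$. Finitely many convex subcomplexes that meet pairwise have a common point. Order the pairs $(\sigma,i)$, with $\sigma$ a cube and $i\in\Z$, by
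\[
(\sigma,i)\le(\tau,j)\iff i\le j\text{ and }\sigma\subset N^{j-i}(\tau).
\]
The group $\pi\times\Z$ acts freely on this directed poset, with finitely many orbits. Let $\cC$ be the quotient category and $A$ its algebra. The category is cancellative, and its groupoid has vertex group $\pi\times\Z$. The function $\dim\sigma+di$ defines a positive grading.

Let $I_x$ be the projective representation of the poset that is supported on the elements $\ge x$. For a cube $\sigma$ form the complex with the terms
\begin{align*}
I_{(\tau,0)}&\quad\text{for }\tau\supseteq\sigma,\text{ in degree }\dim\tau-\dim\sigma,\\
I_{(\rho,1)}&\quad\text{for }\rho\subseteq\sigma,\text{ in degree }d+\dim\rho-\dim\sigma .
\end{align*}
Within each of these two parts the differential is the cellular boundary. A vertex $\rho$ of $\sigma$ maps to the sum of the oriented top-dimensional cubes that contain $\sigma$. We claim that this complex resolves the simple representation at $(\sigma,0)$.

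Evaluate it at $(\kappa,j)$. For $j=0$ we get the chain complex of the cubes between $\sigma$ and $\kappa$, which is exact unless $\kappa=\sigma$. For $j\ge1$ put $Z=N^{j-1}(\kappa)$. The terms that survive are the $\tau\subset N(Z)$ and the $\rho\subset Z$.

Suppose that $\sigma$ meets $Z$. Then the first part is the augmented chain complex of the whole link of $\sigma$, and the second is the chain complex of the face $\sigma\cap Z$. Each has one-dimensional homology, and the differential between the parts identifies the two. So the complex is exact.

Suppose that $\sigma$ misses $Z$. Then the second part is zero. By the two facts above, the cubes that contain $\sigma$ and meet $Z$ are closed under intersection. So the first part is either zero or the augmented chain complex of the closed star of a nonempty simplex in the link of $\sigma$. Again the complex is exact.

These resolutions are linear, so $A$ is Koszul. In particular it is a quadratic path algebra with relations.

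\emph{The Calabi-Yau property.} The generators of each resolution have distinct degrees in $\cC$. Each of them, except the top generator $(\sigma,1)$, occurs in the differential of another one. So each indecomposable projective module of $\Ext_A(S,S)$ has a simple socle, in degree $d$ and at its own vertex. Hence this algebra is self-injective. By \cite{MV,RR}, $A$ is then twisted Calabi-Yau of dimension $d$.

The top generators have as their degree the central shift $\ell:(\sigma,i)\mapsto(\sigma,i+1)$. So the Nakayama automorphism preserves the groupoid grading, and it multiplies morphisms by a character $\chi$. Van den Bergh duality identifies $\Tor^A_d(\one,\one)$ with $\Hom_A(\one,\one_\chi)$, up to replacing $\chi$ by its inverse. But
\[
\Tor_d^A(\one,\one)=H_d(\pi\times\Z,\C)=H_{d-1}(\Sigma/\pi,\C)\neq0 .
\]
So $\chi$ is trivial on closed paths, and the Nakayama automorphism is inner. Thus $A$ is CY-$d$ and $\pi(A)=\pi$.
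\end{proof}

\section{Examples}

\begin{example}\label{nine}
Take one vertex with loops $x_i$, $i\in\Z/9$, and the superpotential
\[
x_0x_1\cdots x_8-x_0x_3x_6-x_1x_4x_7-x_2x_5x_8 .
\]
This is an unweighted quiver polyhedron of genus $3$. It has no positive grading. All four cycles would have the same degree, yet the degree of the first is the sum of the other three.

To see that it has the cancellation property, replace each arrow by a Euclidean rhombus with angles $\pi/3$ at the ends of the arrow and $2\pi/3$ at the centres of the two adjacent faces. The cone angles are $2\pi$ and $6\pi$, so the universal cover is CAT(0). The midpoints of the arrows of a zigzag path lie on a geodesic. The two geodesics through an arrow cross there, so they never meet again. By the zigzag criterion of \cite{Boc2} the Jacobi algebra is a cancellation algebra, and by \cite{Dav} it is CY-3. So Theorem \ref{three} applies to it, while the graded theorem does not.
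\end{example}

\begin{example}\label{torsion}
Let $H$ be the group of automorphisms of the poset $\Z^4$ generated by the translations with coordinate sum in $4\Z$ and by
\[
\gamma(u_1,u_2,u_3,u_4)=(u_3+1,u_4+1,u_1,u_2).
\]
It acts freely with two orbits. The algebra $A$ of the quotient category is a positively graded cancellation algebra. It is the orbit algebra of the McKay quiver algebra of the scalar group $\mu_4\subset\mathrm{SL}_4$ under an involution. This involution is free on the vertices and preserves the volume form, so $A$ is CY-4, and $\ell$ is the translation by $(1,1,1,1)$.

Since $\gamma^2=\ell$, the group $\pi(A)=H/\gen\ell$ has torsion. It is therefore not the fundamental group of an aspherical manifold. So $A$ has no cut, and the conclusion of Theorem \ref{four} holds only after passing to a cover.
\end{example}

\end{document}
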